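\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\A}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Ell}{\operatorname{Ell}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmintro}{Theorem}
\newtheorem{problemintro}[thmintro]{Problem}
\newtheorem{defnintro}[thmintro]{Definition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}

\begin{document}
\title{\bf Gromov ellipticity under birational maps \\ and modifications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gromov asked whether algebraic ellipticity is a birational invariant of smooth complete varieties. We prove that it is in codimension one: on any smooth complete variety stably birational to a complete elliptic variety, sprays span the tangent spaces outside a closed subset of codimension at least two. We also solve the blow-up problem for sprays whose curves extend to $\PP^1$: if such sprays span all tangent spaces of a smooth complete variety, then they do so on each of its smooth modifications. As an application, every smooth modification of a smooth quartic double space is elliptic. Gromov's question in full generality is not settled here.
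\end{abstract}

\tableofcontents

\section{Birational problems for algebraic sprays}

A smooth variety is elliptic if its points can be moved in all directions along affine lines that depend algebraically on the starting point. This paper studies how that property behaves under birational maps. The difficulty is already visible for a blow-up. A family of curves crossing the exceptional divisor projects to a family whose members all meet the center. Meeting the center is a condition on the parameters of a curve that can in general be solved only \'etale locally.

We overcome this by observing that the condition needs to hold only along a divisor, and that a divisor in an \'etale neighborhood can be re-embedded in a Zariski neighborhood (Lemma \ref{lem:presentation}). No group action and no rational parametrization is involved, so the method applies to an arbitrary elliptic variety.

\subsubsection*{Ellipticity and Gromov's question}

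A {\em spray} on a smooth variety $X$ is a vector bundle $E \to X$ with a morphism $s: E \to X$ that is the identity on the zero section. It is {\em dominating} if $s|_{E_x}$ is smooth at the origin for every $x$. The variety $X$ is {\em elliptic} if it has a dominating spray \cite{Gro89}.

A {\em local spray} at $x$ is a morphism $h: U \times \A^1 \to X$, with $U$ an open neighborhood of $x$, such that $h(u,0) = u$. Its {\em direction} is $\partial_t h(x,0) \in T_xX$. Write $\Ell(X)$ for the open set of points at which the directions of local sprays span the tangent space. Gromov's localization lemma \cite[3.5.B]{Gro89} and the theorem of Kaliman and Zaidenberg \cite{KZ24} that subelliptic varieties are elliptic give
\begin{equation}
\label{eqn:KZ}
X \text{ is elliptic} \Longleftrightarrow \Ell(X) = X.
\end{equation}

\begin{problemintro}[{Gromov \cite[\S 3.5]{Gro89}; see also \cite[\S 4]{Zai25}}]
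\label{problem:gromov}
Is ellipticity a birational invariant of smooth complete varieties? In particular, is it preserved by blowing up a smooth center?
\end{problemintro}

Blow-ups with smooth centers were treated by L\'arusson and Truong \cite{LT17} for varieties covered by affine spaces, and by Kaliman, Kutzschebauch and Truong \cite{KKT18} for locally stably flexible varieties. Arzhantsev, Kaliman and Zaidenberg \cite{AKZ24} proved that complete uniformly rational varieties are elliptic, and Banecki \cite{Ban24} extended this to the retract rational case. Many other elliptic varieties are now known, among them smooth cubic hypersurfaces of dimension at least two \cite{KZ25} and smooth quartic double spaces \cite{DKZ26}. The holomorphic analog of Problem \ref{problem:gromov} has a negative answer \cite{Oka26}, and that paper records the algebraic case as open.

\subsubsection*{Invariance in codimension one}

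Our first result imposes no hypothesis beyond ellipticity, and allows arbitrary birational maps.

\begin{thmintro}[see Theorem \ref{thm:codimone}]
\label{intro:codimone}
Let $X$ be a smooth complete elliptic variety, and let $Y$ be a smooth complete variety stably birational to $X$. Then $Y \setminus \Ell(Y)$ has codimension at least two in $Y$.
\end{thmintro}

\subsubsection*{Complete sprays and the blow-up problem}

Sprays on complete varieties often arise from families of complete rational curves, as in \cite{AKZ24}. For these we solve the blow-up problem. A {\em smooth modification} of $X$ is a proper birational morphism $X' \to X$ with $X'$ smooth; it need not be a composite of blow-ups with smooth centers.

\begin{defnintro}
A {\em complete spray} at $x$ is a local spray at $x$ that extends to a morphism $U \times \PP^1 \to X$. A smooth variety is {\em $\PP^1$-elliptic} if the directions of complete sprays span the tangent space at every point.
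\end{defnintro}

\begin{thmintro}[see Theorem \ref{thm:modifications}]
\label{intro:modifications}
Let $X$ be a smooth complete variety.
\begin{itemize}
\item[i)] If $X$ is $\PP^1$-elliptic, then every smooth modification of $X$ is $\PP^1$-elliptic, and hence elliptic.
\item[ii)] If $X$ is elliptic, there is a dense open set $X^\circ \subset X$ such that $\pi^{-1}(X^\circ) \subset \Ell(X')$ for every smooth modification $\pi: X' \to X$.
\end{itemize}
\end{thmintro}

\begin{thmintro}[see Theorem \ref{thm:double}]
Every smooth modification of a double cover of $\PP^n$, $n \geq 2$, branched along a smooth quartic hypersurface is elliptic.
\end{thmintro}

A very general quartic double solid has no decomposition of the diagonal \cite{Voi15}, so its modifications are out of reach of the results on retract rational varieties.

\subsubsection*{Sources of the method, and what remains open}

Lemma \ref{lem:presentation} is a relative form of the presentation lemmas of Lindel \cite{Lin81} and Gabber (see \cite{CTHK97}), proved by Chevalley's argument for the local structure of unramified morphisms. Approximating an \'etale local construction along a divisor is also the idea behind Banecki's theorem \cite{Ban24}. There the approximation is corrected by a rational retraction from affine space. Here we approximate the parameter of a spray instead. Lemma \ref{lem:localization} is Gromov's localization argument, and the use of involutions in Lemma \ref{lem:cubic} follows the idea of \cite{KZ25}.

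We do not solve Problem \ref{problem:gromov} in full. We do not show that the subset of codimension two in Theorem \ref{intro:codimone} is empty. Nor do we know whether every complete elliptic variety is $\PP^1$-elliptic, which by Theorem \ref{intro:modifications} would settle the case of blow-ups.

\subsubsection*{Conventions and notation}

The base field $k$ is algebraically closed of characteristic $0$. Varieties are integral, separated, of finite type over $k$, and of positive dimension. Points of varieties are closed unless we say otherwise. Projective bundles parametrize lines. We use resolution of singularities \cite{Hir64}, and the fact that a rational map from a smooth variety to a complete one is regular outside a closed subset of codimension at least two.

For a local ring $A$ with maximal ideal $\m$ and residue field $\kappa$, put
\[
\Lambda_A = (1 + \m A[t])^{-1}A[t].
\]
Then $\Lambda_A/\m\Lambda_A = \kappa[t]$, and every maximal ideal of $\Lambda_A$ contains $\m$.

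\section{Approximation along a divisor}

This section contains the two local tools used throughout. Lemma \ref{lem:presentation} embeds a relative divisor in affine space, and Lemma \ref{lem:lifting} shows that a sufficiently close approximation of a map that lifts to a modification also lifts. Theorem \ref{thm:retract} combines them to describe the local structure of a modification of an elliptic variety.

\subsection{A presentation lemma}

\begin{lem}
\label{lem:presentation}
Let $(A,\m,\kappa)$ be a noetherian local $k$-algebra. Let $B$ be the local ring of a smooth $A$-scheme of relative dimension $N \geq 1$ at a $\kappa$-point of the closed fiber, and let $F \in \m_B \setminus \m B$.
\begin{itemize}
\item[i)] There is an essentially \'etale local $A$-homomorphism
\[
A[t_1,\ldots,t_N]_{(\m,t_1,\ldots,t_N)} \longrightarrow B
\]
whose composite with $B \to B/(F)$ is surjective.
\item[ii)] If $N = 1$, it can be chosen so that $\Lambda_A \to B/(F)$ is surjective and kills a polynomial $P \in A[t]$ with $P \equiv t^a \bmod \m$ for some $a \geq 1$.
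\end{itemize}
\end{lem}

\begin{proof}
Choose $z_1,\ldots,z_N \in B$ inducing a regular system of parameters of $B/\m B$. Since $\kappa$ is infinite, after a linear change we may assume that the leading form of $F$ in $B/\m B$ does not vanish at $(0,\ldots,0,1)$. Let $R = A[t_1,\ldots,t_{N-1}]_{(\m,t_1,\ldots,t_{N-1})}$, mapping to $B$ by $t_i \mapsto z_i$, and put $C = B/(F)$. Then $C/\m_RC \cong \kappa[z_N]/(z_N^e)$ for some $e \geq 1$.

By Zariski's main theorem \cite[Tag 00Q9]{Stacks}, $C$ is the localization of a finite $R$-algebra $C_0$ at a maximal ideal. Write $C_0/\m_RC_0 = C/\m_RC \times C_1$, and choose $\theta \in C_0$ with image $(z_N,1)$. View $C_0$ as an $R[t_N]$-algebra by $t_N \mapsto \theta$. Exactly one prime of $C_0$ lies over ${\mathfrak n} = (\m_R,t_N)$. Hence $C = C_0 \otimes_{R[t_N]} R[t_N]_{\mathfrak n}$ is finite over $R[t_N]_{\mathfrak n}$. As $C/{\mathfrak n}C = \kappa$, Nakayama's lemma shows that $R[t_N]_{\mathfrak n} \to C$ is surjective.

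Lift the image of $\theta$ in $C$ to $z \in B$ with $z - z_N \in \m_RB$. The elements $z_1,\ldots,z_{N-1},z$ again induce a regular system of parameters of $B/\m B$. They define the homomorphism required in (i).

Suppose $N = 1$, so that $R = A$. We have $\theta^e(\theta-1) \in \m C_0$. By the Cayley--Hamilton theorem, $\theta$ is a root of a monic polynomial $P_0(T) \equiv (T^e(T-1))^b \bmod \m$ for some $b \geq 1$. Use the coordinate $t = z/(1-z)$ in place of $z$, which preserves (i), and put
\[
P(t) = (-1)^b(1+t)^{(e+1)b}\,P_0\bigl(t/(1+t)\bigr).
\]
Then $P \equiv t^{eb} \bmod \m$, and $P$ vanishes in $C$. The ring $\Lambda_A/(P)$ has the single maximal ideal $(\m,t)$. It therefore equals $A[t]_{(\m,t)}/(P)$, which surjects onto $C$.
\end{proof}

\subsection{Lifting to a modification}

\begin{notation}
\label{notation:charts}
Given a smooth modification $\pi: X' \to X$ and a point of $X'$, not necessarily closed, choose an affine neighborhood $X'_0$ of it mapping into an affine open set $X_0 \subset X$. Write
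\[
k[X'_0] = k[X_0][w_1,\ldots,w_l], \qquad w_i = a_i/f,
\]
with $a_i, f \in k[X_0]$ and $f \neq 0$. After replacing $f$ by a multiple, we may assume that $\pi$ is an isomorphism over $X_{0,f} = \{f \neq 0\}$, and that $X_{0,f}$ lies in any prescribed dense open subset of $X$.
\end{notation}

\begin{lem}
\label{lem:lifting}
Let $B_0 \to B$ be a flat local homomorphism of local domains over $k$. Let $\rho: \Spec B \to X'_0$ be a morphism with $\varphi := (\pi\rho)^*f \neq 0$, and let $\varepsilon \in \m_B$. Suppose that $\sigma: \Spec B_0 \to X$ agrees with $\pi\rho$ on $\Spec B/(\varepsilon\varphi)$. Then $\sigma^*f$ is a unit multiple of $\varphi$ in $B$, and $\sigma$ lifts to a morphism $\Spec B_0 \to X'_0$ that agrees with $\rho$ on $\Spec B/(\varepsilon)$.
\end{lem}

\begin{proof}
The morphism $\sigma$ sends the closed point to $X_0$, so it factors through $X_0$. For suitable $c,c_i \in B$,
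\[
\sigma^*f = \varphi(1 + \varepsilon c), \qquad \sigma^*a_i = \varphi(\rho^*w_i + \varepsilon c_i).
\]
Thus $\sigma^*f$ divides $\sigma^*a_i$ in $B$, and hence in $B_0$ by faithful flatness. The homomorphism $k[X_0]_f \to \operatorname{Frac} B_0$ therefore sends $k[X'_0]$ into $B_0$. The displayed formulas show that it agrees with $\rho^*$ modulo $\varepsilon$.
\end{proof}

\subsection{Local retractions}

\begin{thm}
\label{thm:retract}
Let $X$ have a dominating spray of rank $N$, let $\pi: X' \to X$ be a smooth modification, and let $x' \in X'$ lie over $x$. There are morphisms of Zariski germs
\[
(X',x') \stackrel{i}{\longrightarrow} (X \times \A^N,(x,0)) \stackrel{r}{\longrightarrow} (X',x')
\]
with $r \circ i = \mathrm{id}$.
\end{thm}

\begin{proof}
Trivialize the spray near $x$ and write it as $s(u,v)$, with $v \in \A^N$. Consider the fiber product
\[
T = \{(u,v,u') : s(u,v) = \pi(u')\}
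\]
near $p = (x,0,x')$. It has a projection $\rho: T \to X'$ and a local section $j(u') = (\pi(u'),0,u')$. The map $(u,v) \mapsto (u,s(u,v))$ is smooth at $(x,0)$, so its base change $T \to X \times X'$ is smooth at $p$. In particular, $T \to X$ is smooth of relative dimension $N$ at $p$, and the fiber $T_x$ is smooth over $X'$ there.

Use Notation \ref{notation:charts} at $x'$. The function $\varphi = (\pi\rho)^*f$ is nonzero in the domain $\OO_{T_x,p}$. So is $v_1$, because $T_x \to \A^N$ is an open immersion where $\varphi \neq 0$. Apply Lemma \ref{lem:presentation}(i) with $A = \OO_{X,x}$, $B = \OO_{T,p}$ and $F = v_1\varphi$. We obtain an \'etale germ $q: (T,p) \to (X \times \A^N,(x,0))$ over $X$, and a vector $\tilde v$ of regular functions near $(x,0)$, such that $q^*\tilde v \equiv v \bmod F$.

The germ $\sigma(u,w) = s(u,\tilde v(u,w))$ satisfies $\sigma q \equiv \pi\rho \bmod v_1\varphi$. By Lemma \ref{lem:lifting}, it lifts to a germ $r$ with values in $X'$ such that $rq \equiv \rho \bmod v_1$. Since $j^*v_1 = 0$, we have $rqj = \rho j = \mathrm{id}$. Take $i = qj$.
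\end{proof}

\section{Sprays over local rings and invariance in codimension one}

We now construct sprays on a modification that are regular along a whole affine line. Proposition \ref{prop:localrings} does this over any local ring of a smooth variety. Over a discrete valuation ring, properness extends the result to the entire relative affine line, and Theorem \ref{thm:codimone} follows.

\subsection{Sprays that are regular along a fiber}

\begin{prop}
\label{prop:localrings}
Let $X$ be elliptic and let $\pi: X' \to X$ be a smooth modification. Let $(A,\m,\kappa)$ be the local ring of a smooth variety at a point that need not be closed, and let $\xi: \Spec A \to X'$ be a $k$-morphism. There are morphisms $h: \Spec \Lambda_A \to X'$ with $h|_{t=0} = \xi$ whose derivatives in $t$ at the point $(\m,t)$ span $\xi^*T_{X'} \otimes \kappa$.
\end{prop}

\begin{proof}
Let $(E,s)$ be a dominating spray of rank $N$ on $X$, and let $I \subset E$ be the indeterminacy locus of $\pi^{-1}s: E \dashrightarrow X'$. Since $\pi$ is proper, $I$ has codimension at least two. It contains no fiber of $E$, because $s$ is dominant on each fiber. Use Notation \ref{notation:charts} at the image under $\xi$ of the closed point. Choose $f$ so that over $X_{0,f}$ the fibers of $I$ have codimension at least two in the fibers of $E$.

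\medskip
\noindent{\em Step 1. A relative curve through $\xi$.}
Trivializing $(\pi\xi)^*E$ gives a morphism $s_A: \A^N_A \to X$. The induced map to $X_A$ is smooth along the zero section. Put $T = \A^N_A \times_X X'$, with projections $v$ to $\A^N_A$ and $\rho$ to $X'$. Let $p$ be the closed point of the section $j = (0,\xi)$ of $T$. Then $T \to X'_A$ is smooth at $p$. Hence $\varphi = (\pi\rho)^*f$ is nonzero in $\OO_{T_\kappa,p}$.

Choose generators $z_1,\ldots,z_N$ of the ideal of the section at $p$. After a general linear change, the subscheme $C = \{z_1 = \cdots = z_{N-1} = 0\}$ is, near $p$, a smooth relative curve containing the section, and $\varphi$ is nonzero on $C_\kappa$. The possible tangent lines of $C_\kappa$ span the tangent space of $T_\kappa$ at $p$. Their images under $d\rho$ therefore span $\xi^*T_{X'} \otimes \kappa$. It suffices to realize each such image by the derivative of some $h$.

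\medskip
\noindent{\em Step 2. Passing from $C$ to the affine line.}
Apply Lemma \ref{lem:presentation}(ii) to $B = \OO_{C,p}$ and $F = z_N^2\varphi$, obtaining a coordinate $t$ and a polynomial $P \equiv t^a \bmod \m$. Translating $t$ by an element of $\m$, we may assume that it vanishes on the section. Since $t$ is an \'etale coordinate, $tB = z_NB$.

Choose $\alpha \in \Lambda_A^N$ with $\alpha \equiv v \bmod F$ in $B$, and put
\[
y = s_A \circ \alpha: \Spec \Lambda_A \longrightarrow X.
\]
Then $y$ agrees with $\pi\rho$ on $\Spec B/(F)$. So does any morphism $y': \Spec \Lambda_A \to X$ with $y' \equiv y \bmod P$. By Lemma \ref{lem:lifting}, every such $y'$ lifts to $X'$ over the local ring $A[t]_{(\m,t)}$, and the lift agrees with $\rho$ modulo $t^2$. The lift thus restricts to $\xi$ at $t = 0$ and has the required derivative. Moreover, $y'^*f$ is a unit multiple of $\varphi$, so $y'$ sends the generic point of $\A^1_\kappa$ into $X_{0,f}$.

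\medskip
\noindent{\em Step 3. Lifting at the other points of the closed fiber.}
A finite set of $M$ generators of the vector bundle $y^*E$ gives a morphism $e: \A^M_{\Lambda_A} \to E$ over $y$ that is linear and surjective on fibers. Put
\[
J = e^{-1}(I) \cap (\A^M \times \A^1_\kappa).
\]
The generic fiber of $J \to \A^1_\kappa$ has dimension at most $M-2$, by Step 2 and the choice of $f$. Every other fiber has dimension at most $M-1$. Hence $\dim J \leq M-1$, and the map
\[
J \cap \{t \neq 0\} \longrightarrow \A^M_\kappa, \qquad (w,t) \longmapsto t^{-a}w,
\]
is not dominant. Choose $b \in A^M$ whose reduction lies outside its image. The section $e(Pb)$ then avoids $I$ over $\A^1_\kappa \setminus \{0\}$.

Put $y' = s(e(Pb))$, so that $y' \equiv y \bmod P$. The rational map $h = \pi^{-1}y'$ is regular at $(\m,t)$ by Step 2, and at all other points of $\A^1_\kappa$ by the choice of $b$. These include all closed points of $\Spec \Lambda_A$, so $h$ is a morphism.
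\end{proof}

\subsection{Birational invariance in codimension one}

A variety $Y$ is a {\em rational retract} of $X$ if there are rational maps $i: Y \dashrightarrow X$ and $r: X \dashrightarrow Y$ such that $r$ is regular at the image of the generic point of $Y$ and $ri = \mathrm{id}$.

\begin{thm}
\label{thm:codimone}
Let $X$ be a smooth complete elliptic variety and let $Y$ be a smooth complete variety. If $Y$ is a rational retract of $X$, or is stably birational to $X$, then $Y \setminus \Ell(Y)$ has codimension at least two.
\end{thm}

\begin{proof}
A variety stably birational to $X$ is a rational retract of some $X \times \PP^m$, which is elliptic. We may therefore assume given $i$ and $r$ as above. Choose a smooth modification $\pi: X' \to X$ that is an isomorphism over the domain of $r$ and for which $r' = r\pi$ is a morphism. The map $i$ lifts to $i': Y \dashrightarrow X'$, and $r'i' = \mathrm{id}$.

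Let $D \subset Y$ be a prime divisor, $A = \OO_{Y,D}$ and $K = k(Y)$. Since $X'$ is complete, $i'$ defines a morphism $\xi: \Spec A \to X'$. Take finitely many morphisms $h$ as in Proposition \ref{prop:localrings} whose derivatives span. Each is a rational map $\A^1_A \dashrightarrow X'$ that is regular at all points of the closed fiber. It is also regular on the smooth curve $\A^1_K$, because $X'$ is complete. As $A$ is a discrete valuation ring, these two fibers exhaust $\A^1_A$.

The morphisms $h$ thus spread out to $U \times \A^1$ for an open set $U \subset Y$ meeting $D$, and the composites $r'h$ are local sprays on $Y$. The identity $r'i' = \mathrm{id}$ shows that $dr'$ is surjective along $i'$. The directions of these sprays therefore span $T_Y$ at the generic point of $D$, and hence near it. So the open set $\Ell(Y)$ meets every prime divisor.
\end{proof}

\section{Complete sprays on modifications}

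This section proves Theorem \ref{intro:modifications}. We first show that on a $\PP^1$-elliptic variety the curves of the complete sprays at any one point have dense union (Proposition \ref{prop:dense}). We then use these curves to move away from the indeterminacy of the retraction in Theorem \ref{thm:retract} (Proposition \ref{prop:transfer}). The last subsection treats quartic double spaces.

\subsection{Density of complete sprays}

\begin{defn}
A point $x$ of a smooth variety $X$ is {\em mobile} if the union of the sets $c(\{x\} \times \PP^1)$, taken over all complete sprays $c$ at $x$, is dense in $X$.
\end{defn}

\begin{lem}[{\em cf.} {\cite[3.5.B]{Gro89}}]
\label{lem:localization}
Let $h: U \times \A^1 \to X$ be a local spray such that $D = X \setminus U$ is a divisor. Let $V \subset X$ be an affine open set on which $D$ has an equation $\delta$. For all large $m$, the map $(y,t) \mapsto h(y,\delta(y)^mt)$ extends to a morphism $V \times \A^1 \to X$.
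\end{lem}

\begin{proof}
The closed subset of $V_\delta \times \A^1$ that $h$ sends outside $V$ is disjoint from $\{t = 0\}$. Some $\gamma \in 1 + t\,k[V_\delta][t]$ therefore vanishes on it. For generators $y_i$ of $k[V]$ we can write $h^*y_i = y_i + tp_i/\gamma^e$ with $p_i \in k[V_\delta][t]$. After the substitution $t \mapsto \delta^mt$ with $m$ large, $\gamma$ lies in $1 + \delta k[V][t]$ and each $tp_i$ lies in $k[V][t]$. The map is then regular along $\{\delta = 0\} \times \A^1$ as well.
\end{proof}

\begin{prop}
\label{prop:dense}
Let $X$ be a smooth complete variety.
\begin{itemize}
\item[i)] If $X$ is $\PP^1$-elliptic, then every point of $X$ is mobile.
\item[ii)] If $X$ is elliptic, then the mobile points contain a dense open set.
\end{itemize}
\end{prop}

\begin{proof}
For (i), let $Z$ be the closure of the union of the curves of the complete sprays at $x$, and suppose $Z \neq X$. There are a complete spray $c: U \times \PP^1 \to X$ at $x$ and a point $t_0 \neq 0,\infty$ such that $x_1 = c(x,t_0)$ is a smooth point of $Z$. Choose a complete spray $c_1: U_1 \times \PP^1 \to X$ at $x_1$ whose direction is not tangent to $Z$. Then $c_1(x_1,\lambda) \notin Z$ for some $\lambda \in k^\times$. We may take $U_1$ affine, so that $D = X \setminus U_1$ is a divisor. Choose $m \geq 1$ for which Lemma \ref{lem:localization} applies to $c_1$ on every member of a finite affine cover of $X$.

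The divisor $c^*D$ does not contain $(x,t_0)$. After shrinking $U$, it is defined by a form $Q \in k[U][T_0,T_1]$ of some degree $d$, where $t = T_1/T_0$. Choose a form $G \in k[T_0,T_1]$ of degree $md+1$ that vanishes neither at $t_0$ nor at any zero of $T_1Q(x;T_0,T_1)$. After shrinking $U$ again and rescaling $G$, the function
\[
g = T_1Q^m/G
\]
is a morphism $U \times \PP^1 \to \PP^1$ with $g(u,0) = 0$ and $g(x,t_0) = \lambda$.

Put $c_2(u,t) = c_1(c(u,t),g(u,t))$. This map is regular off $c^{-1}(D)$. Along $c^{-1}(D)$ the function $g$ is locally a regular multiple of $c^*\delta^m$, so $c_2$ is regular there by Lemma \ref{lem:localization}. Thus $c_2$ is a complete spray at $x$ with $c_2(x,t_0) \notin Z$, a contradiction.

For (ii), extend a dominating spray $(E,s)$ to a rational map $\bar s: \PP(E \oplus \OO) \dashrightarrow X$. It is regular at a general point of the divisor at infinity. For all $x$ in a dense open set, $\bar s$ is therefore regular along the projective line through $0$ and a general vector $v \in E_x$. Extending $v$ to a local section, we obtain a complete spray $(u,t) \mapsto \bar s(tv(u))$ near $x$. Its curve contains $s(v)$, and these points are dense in $X$.
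\end{proof}

\subsection{Passing to retracts and modifications}

\begin{prop}
\label{prop:transfer}
Let $x$ be a mobile point of an elliptic variety $X$, and let $Y$ be a smooth complete variety. Suppose there are morphisms of Zariski germs
\[
(Y,y) \stackrel{i}{\longrightarrow} (X \times \A^N,(x,0)) \stackrel{r}{\longrightarrow} (Y,y)
\]
with $ri = \mathrm{id}$. Then the directions of complete sprays at $y$ span $T_yY$.
\end{prop}

\begin{proof}
Let $(E,s)$ be a dominating spray on $X$, put $V = E \oplus \OO^N$, and define
\[
R: V \dashrightarrow Y, \qquad R(e,v) = r(s(e),v).
\]
This map is regular at the origin $0_x$ of $V_x$, and $dR$ maps $V_x$ onto $T_yY$. View $R$ as a rational map on $\PP(V \oplus \OO)$. Its indeterminacy locus $I$ has codimension at least two. It contains no fiber, because each fiber of $V$ dominates $X \times \A^N$. Let $X_1 \subset X$ be a dense open set over which $I$ has codimension at least two in every fiber. Since $x$ is mobile, there is a complete spray $c$ at $x$ whose curve meets $X_1$.

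Write $i = (i_1,i_2)$. On a small affine neighborhood $U$ of $y$, put $\tilde c(u,t) = c(i_1(u),t)$ and
\[
{\mathcal G} = \tilde c^{\,*}(V \oplus \OO) \otimes \OO_{\PP^1}(d),
\]
with $\OO(d)$ trivialized over $\A^1$. Let ${\mathcal G}_y$ be the restriction to $\{y\} \times \PP^1$, and take $d$ so large that $H^1(\PP^1,{\mathcal G}_y(-3)) = 0$. Let $H$ be the affine space of sections of ${\mathcal G}_y$ with value $(0_x,1)$ at $t = 0$. For each $t \neq 0$, evaluation is a surjective affine map from $H$ to the fiber of ${\mathcal G}_y$ at $t$.

Consider the closed subset of the total space of ${\mathcal G}_y$ consisting of the vectors that are zero or represent a point of $I$. It contains no fiber, and it has codimension at least two in all but finitely many fibers. So it has codimension at least two, as does its preimage in $H \times (\PP^1 \setminus \{0\})$. That preimage cannot dominate $H$. As $0_x \notin I$, a general $\gamma \in H$ defines a morphism $\PP^1 \to \PP(V \oplus \OO) \setminus I$.

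Since $H^1(\PP^1,{\mathcal G}_y(-1)) = 0$, cohomology and base change allow us, after shrinking $U$, to extend $\gamma$ to a section $\tilde\gamma$ of ${\mathcal G}$ with
\[
\tilde\gamma(u,0) = \bigl((0,i_2(u)),1\bigr).
\]
By properness of $\PP^1$, after shrinking $U$ once more, $\tilde\gamma$ vanishes nowhere and avoids $I$. Then $h = R \circ [\tilde\gamma]$ is a morphism $U \times \PP^1 \to Y$, and $h(u,0) = r(i(u)) = u$.

Finally, identify the tangent space of $V$ at $0_x$ with $T_xX \oplus V_x$. The direction of $h$ is $dR(\partial_tc(x,0),\dot\gamma)$, where $\dot\gamma \in V_x$ is the derivative at $0$ of the $V$-component of $\gamma$. By the choice of $d$, the affine map $\gamma \mapsto \dot\gamma$ is surjective. The directions obtained from general $\gamma$ are therefore dense in $T_yY$.
\end{proof}

\begin{thm}
\label{thm:modifications}
Let $X$ be a smooth complete elliptic variety and let $\pi: X' \to X$ be a smooth modification. The directions of complete sprays span $T_{x'}X'$ whenever $\pi(x')$ is mobile. This applies over a dense open subset of $X$ that does not depend on $\pi$. If $X$ is $\PP^1$-elliptic, then so is $X'$, and in particular $X'$ is elliptic.
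\end{thm}

\begin{proof}
The first assertion follows from Theorem \ref{thm:retract} and Proposition \ref{prop:transfer}. The others then follow from Proposition \ref{prop:dense} and \eqref{eqn:KZ}.
\end{proof}

Since $\PP^1$-elliptic varieties are elliptic by \eqref{eqn:KZ}, this proves Theorem \ref{intro:modifications}.

\subsection{Quartic double spaces}

In the next lemma a bar denotes reduction to the closed fiber, and $\Pi_w \subset \PP^3$ denotes the tangent plane at a point $w$ of a cubic surface.

\begin{lem}
\label{lem:cubic}
Let $A$ be the local ring of a smooth variety at a closed point, and let $S \subset \PP^3_A$ be a smooth cubic surface. Let $o,\sigma \in S(A)$, with $\bar o \neq \bar\sigma$ and $\bar o$ on no line of $\bar S$. There are $A$-morphisms $h: \PP^1_A \to S \setminus o$ with $h(0) = \sigma$ whose derivatives at $0$ span $T_{\bar\sigma}\bar S$.
\end{lem}

\begin{proof}
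We use two classical constructions at a point $w \in S(A)$ whose reduction lies on no line. First, the tangent section has an equation $\zeta\,q_2(a,b) + q_3(a,b) = 0$, where $\bar q_2$ and $\bar q_3$ have no common zero. It is parametrized by the morphism
\[
\nu_w = [aq_2 : bq_2 : -q_3]: \PP^1_A \longrightarrow S.
\]
Its reduction is an irreducible cubic curve singular only at $\bar w$. Second, taking the third point of intersection on the line through $w$ defines a morphism $\tau_w: S \setminus w \to S$. On the closed fiber it restricts to an involution of $\bar S \setminus \Pi_{\bar w}$.

Apply the first construction at $o$, and then at the points $\nu_o(t)$ for general $t \in k$. The reductions of the resulting curves sweep out a dense constructible set. Hence there is a dense open set $\Omega \subset \bar S$, disjoint from the lines, all of whose points lift to $S(A)$.

Fix a general point $\bar y \in \bar S$, and let $\bar z$ be the third point on the line $\bar y\bar\sigma$. Then $\bar z$ is also general. In particular, $\bar y,\bar z,\bar\sigma,\bar o$ are distinct, and neither $\bar y$ nor $\bar z$ lies on a line. Put $\bar b = \tau_{\bar z}(\bar o)$. Since $\bar o \neq \bar\sigma$, we have $\bar b \neq \bar y$.

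The pairs $(\bar w,\bar y) \in \Omega \times \bar S$ with $\bar y \in \Pi_{\bar w}$ form a threefold dominating the second factor. So infinitely many $\bar w \in \Omega$ satisfy $\bar y \in \Pi_{\bar w}$, and their tangent planes are distinct. A line of $\PP^3$ through $\bar y$ is not contained in $\bar S$, so by Bertini's theorem it lies in only finitely many tangent planes. Thus all but finitely many of these $\bar w$ satisfy
\[
\bar w \neq \bar y, \qquad \bar z \notin \Pi_{\bar w}, \qquad \bar b \notin \Pi_{\bar w}.
\]
For the same reason, the curves $\Pi_{\bar w} \cap \bar S$ have infinitely many different tangent lines at $\bar y$.

Lift such a $\bar w$ to $w \in S(A)$, and reparametrize $\nu_w$ so that $y = \nu_w(0)$ reduces to $\bar y$. Put $z = \tau_y(\sigma)$ and $h = \tau_z \circ \nu_w$. This is a morphism because $\bar z \notin \Pi_{\bar w}$. It avoids $o$ because $\bar b \notin \Pi_{\bar w}$, and $h(0) = \sigma$. The map $\tau_{\bar z}$ does not depend on $w$ and is a local isomorphism at $\bar y$. The derivatives of these morphisms therefore span $T_{\bar\sigma}\bar S$.
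\end{proof}

The ellipticity of $X$ itself in the next statement is due to Dvorsky, Kaliman and Zaidenberg \cite{DKZ26}.

\begin{thm}
\label{thm:double}
Let $\psi: X \to \PP^n$, $n \geq 2$, be a double cover branched along a smooth quartic $Q$. Then $X$ and all its smooth modifications are $\PP^1$-elliptic, and hence elliptic.
\end{thm}

\begin{proof}
By Theorem \ref{intro:modifications}(i), it suffices to treat $X$. Fix $x \in X$ and put $A = \OO_{X,x}$. A general plane $\Pi$ through $\psi(x)$ meets $Q$ in a smooth curve, so $\psi^{-1}(\Pi)$ is a del Pezzo surface of degree two. As $\Pi$ varies, the tangent planes at $x$ of these surfaces span $T_xX$. This is clear if $\psi$ is \'etale at $x$. Otherwise, they contain $\ker d\psi$ and map onto general lines in $T_{\psi(x)}Q$, which is the image of $d\psi$.

The quartic $\Pi \cap Q$ has $28$ bitangents, and at most $12$ tangent lines pass through any point. Choose a bitangent $\ell$ missing $\psi(x)$, and a $(-1)$-curve $L \subset \psi^{-1}(\Pi)$ above it. For $u$ near $x$, the preimages of the planes spanned by $\ell$ and $\psi(u)$ form a smooth family ${\mathcal D} \to \Spec A$ of del Pezzo surfaces of degree two. It comes with a morphism ${\mathcal D} \to X$ and the tautological section $\sigma(u) = u$. It contains $L_A$, which is disjoint from $\sigma$.

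The relative linear system $|-K + L_A|$ contracts $L_A$ to a section $o$ of a smooth cubic surface $S \subset \PP^3_A$, and identifies ${\mathcal D} \setminus L_A$ with $S \setminus o$. Since $-K$ is ample on the closed fiber of ${\mathcal D}$, the point $\bar o$ lies on no line. Composing the morphisms of Lemma \ref{lem:cubic} with $S \setminus o \to X$ and spreading out gives complete sprays at $x$. Their directions span $T_x\psi^{-1}(\Pi)$, and varying $\Pi$ finishes the proof.
\end{proof}

\begin{footnotesize}
\begin{thebibliography}{CTHK97}

\bibitem[AKZ24]{AKZ24} I.~Arzhantsev, S.~Kaliman and M.~Zaidenberg, Varieties covered by affine spaces, uniformly rational varieties and their cones, {\em Adv. Math.} 437 (2024), 109449.

\bibitem[Ban24]{Ban24} J.~Banecki, Retract rational varieties are uniformly retract rational, arXiv:2411.17892.

\bibitem[CTHK97]{CTHK97} J.-L.~Colliot-Th\'el\`ene, R.~Hoobler and B.~Kahn, The Bloch--Ogus--Gabber theorem, {\em Fields Inst. Commun.} 16 (1997), 31--94.

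\bibitem[DKZ26]{DKZ26} A.~Dvorsky, S.~Kaliman and M.~Zaidenberg, Algebraic ellipticity of quartic double spaces, arXiv:2610.07260.

\bibitem[Gro89]{Gro89} M.~Gromov, Oka's principle for holomorphic sections of elliptic bundles, {\em J. Amer. Math. Soc.} 2 (1989), 851--897.

\bibitem[Hir64]{Hir64} H.~Hironaka, Resolution of singularities of an algebraic variety over a field of characteristic zero, I, II, {\em Ann. of Math.} 79 (1964), 109--326.

\bibitem[KKT18]{KKT18} S.~Kaliman, F.~Kutzschebauch and T.~T.~Truong, On subelliptic manifolds, {\em Israel J. Math.} 228 (2018), 229--247.

\bibitem[KZ24]{KZ24} S.~Kaliman and M.~Zaidenberg, Gromov ellipticity and subellipticity, {\em Forum Math.} 36 (2024), 373--376.

\bibitem[KZ25]{KZ25} S.~Kaliman and M.~Zaidenberg, Algebraic Gromov's ellipticity of cubic hypersurfaces, {\em Proc. Steklov Inst. Math.} (2025).

\bibitem[Lin81]{Lin81} H.~Lindel, On the Bass--Quillen conjecture concerning projective modules over polynomial rings, {\em Invent. Math.} 65 (1981), 319--323.

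\bibitem[LT17]{LT17} F.~L\'arusson and T.~T.~Truong, Algebraic subellipticity and dominability of blow-ups of affine spaces, {\em Doc. Math.} 22 (2017), 151--163.

\bibitem[OL26]{Oka26} {\em The Oka locus, the Kobayashi--Eisenman pseudovolume and holomorphic dominability}, preprint, arXiv:2612.19985.

\bibitem[Stacks]{Stacks} The Stacks Project Authors, {\em The Stacks Project}.

\bibitem[Voi15]{Voi15} C.~Voisin, Unirational threefolds with no universal codimension 2 cycle, {\em Invent. Math.} 201 (2015), 207--237.

\bibitem[Zai25]{Zai25} M.~Zaidenberg, Algebraic Gromov ellipticity: a brief survey, {\em Taiwanese J. Math.} (2025).

\end{thebibliography}
\end{footnotesize}
\end{document}
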